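\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\renewcommand{\setminus}{\smallsetminus}
\numberwithin{equation}{section}

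\title{Brauer--Manin obstructions from the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berg, Pagano, Poonen, Stoll, Triantafillou, Viray, and Vogt proved that there is no bound on the number of Brauer classes needed for a Brauer--Manin obstruction.
We give a short proof, based on a product of quadratic polynomials that differ by constants.
It works over every global field, including those of characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective geometrically integral variety $X$ over a global field $k$ may have a point over every completion of $k$ and yet have none over $k$.
The usual explanation is due to Manin~\cite{Manin}, who defined a pairing
\[
  \langle\cdot,\cdot\rangle \colon X(\A_k)\times \Br X \longrightarrow \Q/\Z
\]
under which rational points are orthogonal to all of $\Br X$.
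For $B\subset \Br X$, let $X(\A_k)^B$ be the set of adelic points orthogonal to $B$, and write $X(\A_k)^{\Br}$ for this set when $B=\Br X$.

If $X(\A_k)^{\Br}$ is empty, then by compactness finitely many classes already account for this.
Examples in which one class is not enough appear in \cite[Proposition~10.1]{CTSD}, \cite[Example~7]{KT}, and \cite[Example~9.4]{Corn}.
Berg, Pagano, Poonen, Stoll, Triantafillou, Viray, and Vogt showed that no fixed number is enough: in characteristic not $2$, the following is \cite[Theorem~1.1]{BPP}.

\begin{theorem}\label{thm:main}
For every global field $k$ and every integer $N\ge 1$, there is a smooth projective geometrically integral surface $X$ over $k$ with $X(\A_k)^{\Br}=\emptyset$, but with $X(\A_k)^B\neq\emptyset$ whenever $B$ is a subgroup of $\Br X$ generated by at most $N$ elements.
\end{theorem}

Our purpose is to give a simpler proof.
The surface is a conic bundle
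\[
  \Nm_{L/k}(\xi) = b\, f_0(u)\cdots f_n(u),
\]
where $n>N$ is even, $L/k$ is a quadratic extension, and $b$ fails to be a local norm at exactly $n$ places $v_0,\dots,v_{n-1}$.
The $f_i$ are quadratic polynomials with two properties: at $v_0$, either all or none of the values $f_i(u)$ are norms, and at any other place, at most one of them is not a norm.
At a rational point, the equation would force all $n+1$ values to be non-norms at $v_0$.
By reciprocity, each value would be a non-norm at a second place.
That place must be one of $v_1,\dots,v_{n-1}$, and no place can serve two values, so the pigeonhole principle gives a contradiction.
On the other hand, $N$ Brauer classes impose only $N$ linear conditions on an $n$-dimensional $\F_2$-vector space, all of whose nonzero vectors come from adelic points.

\begin{remarks}\hfill
\begin{enumerate}[label=(\alph*)]
\item
The proof in \cite{BPP} uses the Weil bound to find a conic bundle with surjective evaluation maps at chosen places.
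It then shrinks their images by pulling back along a polynomial of large degree, extending a method of Colliot-Th\'el\`ene and Poonen \cite[Lemma~3.3]{CTP}.
Liang and Liu~\cite{LL} follow the same plan to treat arbitrary finite abelian groups, over number fields with enough roots of unity.
Biswas, Ramachandran, and Samanta~\cite{BRS} apply the pullback method to Severi--Brauer fibrations.
\item
The proof here needs no Weil bound, no $v$-adic interpolation, no irreducibility test for composite polynomials, and no residue maps or Faddeev sequence.
Its arithmetic inputs are weak approximation and the class field theory recalled in Section~\ref{sec:notation}.
No result of \cite{BPP} is used.
We do not reprove the auxiliary result \cite[Theorem~7.1]{BPP}, which prescribes the local images arbitrarily.
\item
Several ingredients are borrowed.
The sumset in Lemma~\ref{lem:criterion} is, in other coordinates, that of \cite[Theorem~A.3(b)]{BPP}, where it shows that a bound is sharp; our main observation is that parities of valuations produce this particular sumset directly.
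Factors that differ by constants occur in \cite[\S8]{BPP}, and go back, up to sign, to Iskovskikh's surface~\cite{Isk}.
The choice of $\lambda$ in Section~\ref{sec:poly} is what remains of the pullback method, in degree $2$.
In characteristic $2$ we use a separable norm form, as Viray does in~\cite{Viray}.
\end{enumerate}
\end{remarks}

\subsection{Outline}
Section~\ref{sec:criterion} reduces the theorem to a pattern of local images, using the dual viewpoint of \cite[Lemma~3.4]{CTP} and \cite[\S3]{BPP}.
Section~\ref{sec:poly}, the main step, constructs the $f_i$.
Section~\ref{sec:conic} finds generators for the Brauer group of the conic bundle, and Section~\ref{sec:proof} chooses $b$ and completes the proof.
Section~\ref{sec:explicit}, which is not needed for Theorem~\ref{thm:main}, gives equations over $\Q$.

\section{Notation}\label{sec:notation}

Throughout, $k$ is a global field and $n\ge2$ is an \emph{even} integer.
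The index $i$ runs from $0$ to $n$.
Let $e_0,\dots,e_n$ be the standard basis of $\F_2^{n+1}$, and let $\one=\sum e_i$.
The \emph{weight} of a vector is its number of nonzero coordinates.
We identify $\F_2$ with $\frac12\Z/\Z\subset\Q/\Z$, and a nonarchimedean place with its normalized valuation.

Class field theory provides the exact sequence
\begin{equation}\label{eq:cft}
  0\longrightarrow \Br k\longrightarrow \bigoplus_v \Br k_v \xrightarrow{\ \sum\inv_v\ } \Q/\Z\longrightarrow 0 .
\end{equation}
For nonarchimedean $v$, the map $\inv_v\colon\Br k_v\to\Q/\Z$ is bijective, and restriction to a finite extension of $k_v$ multiplies invariants by the degree.

Given a separable quadratic extension $L/k$, the norms from $(L\otimes k_v)^\times$ form an open subgroup of $k_v^\times$ of index at most $2$.
Let
\[
  \chi_v\colon k_v^\times\longrightarrow\F_2
\]
be the homomorphism with this kernel.
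If $v$ is \emph{split}, meaning that $L\otimes k_v\simeq k_v\times k_v$, then $\chi_v=0$.
If $v$ is \emph{inert}, meaning that it is nonarchimedean, unramified, and not split, then $\chi_v(x)=v(x)\bmod 2$.

For a scheme $Y$, let $\Br Y=\HH^2_{\textup{\'et}}(Y,\G_m)$.
We use two standard facts, valid in all characteristics; see \cite{Gro} or \cite[Chapters~3 and~6]{CTS}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1}
If $Y$ is a smooth integral variety, then $\Br Y$ injects into the Brauer group of its function field.
Hence, by the Mayer--Vietoris sequence, $\Br Y=\bigcap\Br U_j$ for any finite cover of $Y$ by nonempty open sets $U_j$.
\item\label{B2}
If $Y$ is a smooth projective surface over a field $F$ and is $F$-birational to $\PP^2_F$, then $\Br F\to\Br Y$ is an isomorphism.
\end{enumerate}

Finally, let $X$ be a smooth projective geometrically integral $k$-variety, so that $X(\A_k)=\prod_v X(k_v)$ and $\langle (P_v),\alpha\rangle=\sum_v\inv_v\alpha(P_v)$.
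Classes coming from $\Br k$ are called \emph{constant}; by \eqref{eq:cft}, they are orthogonal to every adelic point.
Given $\alpha_0,\dots,\alpha_n\in(\Br X)[2]$, put
\[
  S_v=\bigl\{(\inv_v\alpha_i(P))_i : P\in X(k_v)\bigr\}
  \quad\text{and}\quad
  S=\bigl\{(\langle P,\alpha_i\rangle)_i : P\in X(\A_k)\bigr\}.
\]
These are subsets of $\F_2^{n+1}$, and $S=\sum_v S_v$.

\section{A combinatorial criterion}\label{sec:criterion}

\begin{lemma}\label{lem:criterion}
Suppose that $\alpha_0,\dots,\alpha_n\in(\Br X)[2]$ generate $\Br X$ modulo constant classes, and that there are distinct places $v_0,\dots,v_{n-1}$ with
\begin{equation}\label{eq:images}
  S_v=\begin{cases}
    \{\one\} & \text{if } v=v_0,\\
    \{e_0,\dots,e_n\} & \text{if } v\in\{v_1,\dots,v_{n-1}\},\\
    \{0\} & \text{otherwise.}
  \end{cases}
\end{equation}
Then $X(\A_k)^{\Br}=\emptyset$, and $X(\A_k)^B\ne\emptyset$ for every subgroup $B\subset\Br X$ generated by fewer than $n$ elements.
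\end{lemma}

\begin{proof}
The sums of $n-1$ basis vectors, with repetition allowed, are exactly the vectors of odd weight at most $n-1$.
These are all the vectors of odd weight except $\one$.
Adding $\one$ gives $S=E\setminus\{0\}$, where $E$ is the $n$-dimensional subspace of vectors of even weight.
Since $0\notin S$, we have $X(\A_k)^{\Br}=\emptyset$.

Each generator of $B$ is a constant class plus some $\sum m_i\alpha_i$, so its pairing with an adelic point $P$ is a linear form in the vector $(\langle P,\alpha_i\rangle)_i$.
Fewer than $n$ linear forms have a common zero in $E\setminus\{0\}=S$.
An adelic point giving this vector lies in $X(\A_k)^B$.
\end{proof}

\section{Quadratic polynomials with prescribed norm classes}\label{sec:poly}

Given a separable quadratic extension $L/k$ and polynomials $f_0,\dots,f_n\in k[u]$, put
\[
  R_v=\bigl\{\bigl(\chi_v(f_i(u))\bigr)_i : u\in k_v,\ f_0(u)\cdots f_n(u)\ne0\bigr\}\subset\F_2^{n+1}.
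\]
If the $f_i$ are monic quadratics, then $0\in R_v$ for all $v$, because $u^2$ is a norm and $f_i(u)/u^2\to1$ as $|u|_v\to\infty$.

\begin{proposition}\label{prop:poly}
There exist a separable quadratic extension $L/k$, distinct inert places $v_0,\dots,v_{n-1}$, and distinct monic irreducible separable quadratics $f_0,\dots,f_n\in k[u]$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Ra} $R_{v_0}=\{0,\one\}$;
\item\label{Rb} $R_v\subset\{0,e_0,\dots,e_n\}$ for all $v\ne v_0$; and
\item\label{Rc} $R_v=\{0,e_0,\dots,e_n\}$ for $v\in\{v_1,\dots,v_{n-1}\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma=\{v_0,\dots,v_{n-1}\}$ be any set of $n$ nonarchimedean places whose residue fields have more than $2n$ elements.
We will take
\[
  f_i(u)=q(u,\lambda)-c_i,
\]
where the norm form $q$, the $c_i$, and $\lambda$ are chosen in turn by weak approximation.

\emph{Choice of $q$.}
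Choose $s,t\in k$, integral at the places of $\Sigma$, such that $x^2+sx+t$ is irreducible modulo each $v\in\Sigma$.
Let $L$ be its splitting field.
Then $L/k$ is a separable quadratic extension, every $v\in\Sigma$ is inert, and $q(y,z)=y^2+syz+tz^2$ is a norm form for $L/k$.

\emph{Choice of the $c_i$.}
Let $v\in\Sigma\setminus\{v_0\}$.
On the residue field, $q(x,1)$ takes each value at most twice.
So there are integral elements $x_{v,0},\dots,x_{v,n}\in k_v$ for which the $q(x_{v,i},1)$ are distinct modulo $v$.
Choose $c_i\in k$ with
\begin{equation}\label{eq:c}
  v_0(c_i)=-1
  \qquad\text{and}\qquad
  v\bigl(q(x_{v,i},1)-c_i\bigr)=1 \quad\text{for all } v\in\Sigma\setminus\{v_0\}.
\end{equation}
Call a place $v$ \emph{good} if it is inert and the $c_i$ are $v$-integral and distinct modulo $v$.
The places $v_1,\dots,v_{n-1}$ are good; in particular, the $c_i$ are distinct.

\emph{Choice of $\lambda$.}
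Let $T$ be the set of places other than $v_0$ that are neither split nor good.
It is finite and disjoint from $\Sigma$.
For $v\in T$, the polynomial $q(x,1)$ has no root in the locally compact field $k_v$, so $|q(x,1)|_v$ is bounded below on $k_v$ by some $\delta_v>0$.
By homogeneity, $|q(u,\lambda)|_v\ge\delta_v|\lambda|_v^2$ for all $u,\lambda\in k_v$.
Choose $\lambda\in k$ with $v(\lambda-1)\ge2$ for $v\in\Sigma$, and with $|\lambda|_v$ so large for $v\in T$ that
\begin{equation}\label{eq:lambda}
  1-\frac{c_i}{q(u,\lambda)}\in\ker\chi_v
  \qquad\text{for all } v\in T,\ u\in k_v, \text{ and } i.
\end{equation}
This is possible because $\ker\chi_v$ is a neighborhood of $1$.

\smallskip
\textbf{\ref{Ra}}
Let $u\in k_{v_0}$.
If $u$ is integral, then $q(u,\lambda)\equiv q(u,1)\not\equiv0$ modulo $v_0$, so every $f_i(u)$ has valuation $-1$.
Otherwise $q(u,\lambda)$ has valuation $2v_0(u)\le-2$, and hence so does every $f_i(u)$.
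This proves \ref{Ra}.

It also shows that $f_i$ has no root in $k_{v_0}$, so $f_i$ is irreducible.
Its derivative $2u+s\lambda$ is a nonzero polynomial, because $x^2+sx+t$ is separable and $\lambda\ne0$.
Thus $f_i$ is separable.

\smallskip
\textbf{\ref{Rb}}
If $v$ is split, then $R_v=\{0\}$.
The same holds for $v\in T$, by \eqref{eq:lambda}, since $q(u,\lambda)$ is a norm.
Now let $v$ be good, and suppose that $v(f_i(u))$ is odd for some $i$.
If it were negative, it would equal $v(q(u,\lambda))$, which is even because $q(u,\lambda)$ is a norm.
So it is positive, and $f_j(u)=f_i(u)+(c_i-c_j)$ is a unit for all $j\neq i$.
The vector given by $u$ is therefore $e_i$.

\smallskip
\textbf{\ref{Rc}}
By \eqref{eq:c} and the condition $v(\lambda-1)\ge2$, we have $v(f_i(x_{v,i}))=1$.
As we just saw, $u=x_{v,i}$ then gives the vector $e_i$.
\end{proof}

\section{Conic bundles and their Brauer groups}\label{sec:conic}

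Let $L=k(\theta)$ be a separable quadratic extension of $k$, and let $G=\Gal(L/k)=\{1,\sigma\}$.

\subsection{Cyclic algebras}
For a $k$-variety $Y$, put $A=\OO(Y_L)^\times$.
Since $G$ is cyclic, $\HH^2(G,A)=\OO(Y)^\times/\Nm_{L/k}A$.
The Hochschild--Serre spectral sequence
\[
  \HH^a\bigl(G,\HH^b_{\textup{\'et}}(Y_L,\G_m)\bigr)\Longrightarrow \HH^{a+b}_{\textup{\'et}}(Y,\G_m)
\]
of \cite[Theorem~III.2.20]{Milne} maps this group to $\Br Y$.
The image of $h\in\OO(Y)^\times$ is the class $(L,h)$ of the usual cyclic algebra.
It is functorial in $Y$, multiplicative in $h$, killed by $2$, and zero if $h$ is a norm.
For $P\in Y(k_v)$, its value at $P$ has invariant $\chi_v(h(P))$.

\begin{lemma}\label{lem:cyclic}\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Ca} If $\Pic Y_L=0$, then every element of $\ker(\Br Y\to\Br Y_L)$ is $(L,h)$ for some $h\in\OO(Y)^\times$.
\item\label{Cb} The map $\Br k\to(\Br L)^G$ is surjective.
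\end{enumerate}
\end{lemma}

\begin{proof}
When $\Pic Y_L=0$, the spectral sequence gives an exact sequence
\[
  \HH^2(G,A)\longrightarrow\Br Y\longrightarrow(\Br Y_L)^G\longrightarrow\HH^3(G,A).
\]
This proves \ref{Ca}.
For $Y=\Spec k$, the last term is $\HH^3(G,L^\times)\simeq\HH^1(G,L^\times)=0$, by periodicity and Hilbert's Theorem~90.
This proves \ref{Cb}.
\end{proof}

\subsection{The surface}\label{subsec:surface}
Put $\xi=y-\theta z$ and $\xi'=y-\sigma(\theta)z$, so that $q(y,z)=\xi\xi'$ is a norm form.
Let $f=bf_0\cdots f_n$, where $b\in k^\times$ and the $f_i\in k[u]$ are distinct monic irreducible separable quadratics.
Let $X\to\PP^1$ be the conic bundle obtained by gluing the two surfaces
\[
  q(y,z)=f(u)\,w^2
  \qquad\text{and}\qquad
  q(y,z)=\tilde u^{2n+2}f(1/\tilde u)\,\tilde w^2
\]
in $\A^1\times\PP^2$ along $\tilde u=1/u$, $\tilde w=u^{n+1}w$.
It is closed in a $\PP^2$-bundle over $\PP^1$, so it is projective.
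A singular geometric point of the first chart would have $\xi=\xi'=0$, hence $w\ne0$ and $f(u)=f'(u)=0$.
This is impossible since $f$ is separable, and the same argument applies to the second chart.
So $X$ is smooth.
Its fibers are conics, so it is geometrically connected, and thus geometrically integral.

Let $V\subset X$ be the affine open set given by $w=1$ and $q(y,z)=f(u)\ne0$.
Over $L$ we can solve for $\xi'=f/\xi$, so
\begin{equation}\label{eq:VL}
  V_L=\Spec L[u,1/f][\xi,1/\xi]
\end{equation}
is an open subset of $\A^2_L$.

\subsection{Generators of the Brauer group}
The next result is well known in characteristic not $2$; see \cite[Proposition~11.3.4]{CTS} and \cite[Theorem~6.5]{BPP}.
Our proof combines the first step of the latter with a standard device from descent theory~\cite{CTSan}, namely restriction to an open set with trivial Picard group.

\begin{proposition}\label{prop:Br}
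The classes $\alpha_i=(L,f_i)\in\Br V$ lie in $\Br X$, and they generate it modulo constant classes.
For these classes and every place $v$,
\begin{equation}\label{eq:SR}
  S_v=\Bigl\{\varepsilon\in R_v : \sum\nolimits_i\varepsilon_i=\chi_v(b)\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Since $f$ and $u^2$ are norms, we have $(L,f_i)=(L,f/f_i)=(L,f_i/u^2)$ over the function field of $X$.
Near any point of $X$, one of the functions $f_i$, $f/f_i$, $f_i/u^2$ is a unit.
So $\alpha_i\in\Br X$ by \ref{B1}.

Let $\alpha\in\Br X$.
By \eqref{eq:VL} and \ref{B2}, its image in $\Br X_L$ lies in $(\Br L)^G$.
By Lemma~\ref{lem:cyclic}\ref{Cb}, we may subtract a constant class to make this image zero.
Since $\Pic V_L=0$, Lemma~\ref{lem:cyclic}\ref{Ca} gives $\alpha|_V=(L,h)$ for some $h\in\OO(V)^\times$.
By \eqref{eq:VL}, we have $h=g\,\xi^r$ with $g\in L[u,1/f]^\times$ and $r\in\Z$.
Comparing this with $h=\sigma(h)=\sigma(g)f^r\xi^{-r}$ shows that $r=0$ and $g\in k[u,1/f]^\times$.
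Thus $h=c\prod f_i^{m_i}$ with $c\in k^\times$ and $m_i\in\Z$, and $\alpha=(L,c)+\sum m_i\alpha_i$ by \ref{B1}.

The evaluation of $\alpha_i$ on $X(k_v)$ is locally constant, since locally it is $\chi_v$ applied to a unit.
Also, $V(k_v)$ is dense in $X(k_v)$, by smoothness and the implicit function theorem.
So $S_v$ may be computed on $V(k_v)$.
An element $u\in k_v$ with $f(u)\ne0$ lifts to $V(k_v)$ if and only if $\chi_v(f(u))=0$, that is, $\sum_i\chi_v(f_i(u))=\chi_v(b)$.
Any lift gives the vector $(\chi_v(f_i(u)))_i$, so \eqref{eq:SR} follows.
\end{proof}

\section{Conic bundles satisfying the criterion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an even $n>N$, and take $L$, $v_0,\dots,v_{n-1}$, and $f_0,\dots,f_n$ from Proposition~\ref{prop:poly}.
Since $n$ is even, \eqref{eq:cft} gives a class in $\Br k$ with invariant $\frac12$ at each $v_j$ and $0$ elsewhere.
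The $v_j$ are inert, so this class vanishes in $\Br L$, by \eqref{eq:cft} for $L$.
By Lemma~\ref{lem:cyclic}\ref{Ca}, it equals $(L,b)$ for some $b\in k^\times$.
Thus
\begin{equation}\label{eq:b}
  \chi_v(b)\ne0 \iff v\in\{v_0,\dots,v_{n-1}\}.
\end{equation}

Let $X$ be the surface of Section~\ref{subsec:surface} for $f=bf_0\cdots f_n$.
By Proposition~\ref{prop:Br}, the $\alpha_i$ generate $\Br X$ modulo constant classes.
By \eqref{eq:SR} and \eqref{eq:b}, the set $S_v$ consists of the vectors in $R_v$ of odd weight if $v$ is one of the $v_j$, and of even weight otherwise.
Since $0\in R_v$ for all $v$, parts \ref{Ra}--\ref{Rc} of Proposition~\ref{prop:poly} give \eqref{eq:images}.
Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\section{Explicit equations over \texorpdfstring{$\Q$}{Q}}\label{sec:explicit}

Let $M$ be the product of the odd primes at most $n$, and put $d_i=1+(8i+1)M^2$, so that $d_i\equiv2\pmod 8$.
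Choose distinct primes $p_1,\dots,p_{n-1}\equiv3\pmod4$ modulo which every $-d_i$ is a nonzero square.
By quadratic reciprocity, any prime that is $3$ modulo $8$ and $-1$ modulo $\prod(d_i/2)$ will do, and Dirichlet's theorem provides infinitely many of these.

\begin{theorem}\label{thm:explicit}
The conic bundle $X$ over $\Q$ with affine equation
\[
  y^2+z^2=p_1\cdots p_{n-1}\,(u^2+d_0)\cdots(u^2+d_n)
\]
satisfies the conclusion of Theorem~\ref{thm:main} with $N=n-1$.
\end{theorem}

\begin{proof}
Take $L=\Q(\sqrt{-1})$, $v_0=2$, $v_j=p_j$, $f_i=u^2+d_i$, and $b=p_1\cdots p_{n-1}$.
We have $\ker\chi_2=2^{\Z}(1+4\Z_2)$ and $b\equiv3\pmod4$, so \eqref{eq:b} holds.
By the last paragraph of Section~\ref{sec:proof}, it suffices to check conditions \ref{Ra}--\ref{Rc} of Proposition~\ref{prop:poly}.

\textbf{\ref{Ra}}
If $u\in\Z_2$, then $u^2+2$ has valuation at most $1$, so $f_i(u)/(u^2+2)\in1+4\Z_2$.
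If $u\in\Q_2\setminus\Z_2$, then $f_i(u)/u^2\in1+4\Z_2$.
In both cases $\chi_2(f_i(u))$ is independent of $i$, and $u=1$ gives the vector $\one$.

\textbf{\ref{Rb}}
The $f_i$ are positive at the real place, and primes $\ell\equiv1\pmod4$ are split.
Let $\ell\equiv3\pmod 4$.
For $u\in\Q_\ell\setminus\Z_\ell$, all $f_i(u)$ have even valuation, so let $u\in\Z_\ell$.
If $\ell\mid M$, then $f_i(u)\equiv u^2+1\not\equiv0\pmod\ell$ for all $i$.
Otherwise $\ell>n$, so $d_i-d_j=8(i-j)M^2$ is a unit for $i\ne j$, and at most one $f_i(u)$ is not a unit.

\textbf{\ref{Rc}}
Each $f_i$ has a simple root modulo $p_j$, so it takes a value of valuation $1$ on $\Z_{p_j}$.
As in \ref{Rb}, the other values are then units, and we obtain $e_i$.
\end{proof}

\begin{remark}
For $n=2$ we have $(d_0,d_1,d_2)=(2,10,18)$.
We may take $p_1=11$, since $-2$, $-10$, $-18$ are congruent to $3^2$, $1^2$, $2^2$ modulo $11$.
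So the conic bundle
\[
  y^2+z^2=11\,(u^2+2)(u^2+10)(u^2+18)
\]
has a Brauer--Manin obstruction to the Hasse principle that no single class detects.
\end{remark}

\end{document}
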